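\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbe{\mathbb{E}}
\newcommand\bbp{\mathbb{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\Jc{J_{\chi,\underline c}}

\title{A short proof of the Hilbert--Mumford criterion for generalised
Monge--Amp\`ere equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

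\maketitle

\begin{abstract}
We give a short proof of Reboulet's theorem that an inverse Hessian equation on
a projective manifold is solvable exactly when certain pairs of resultants are
uniformly stable. An average over Gaussian sections takes the place of Deligne
pairings, and explicit diagonal subgroups take the place of models and
non-Archimedean functionals.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $L$ and $H$ be ample line bundles on a connected complex projective manifold
$X$ of dimension $n$, and let $\chi\in c_1(H)$ be a K\"ahler form. The
\textit{inverse $\sigma_k$-equations} ask for a K\"ahler form $\omega\in c_1(L)$
with
\begin{equation}\label{eq:main}
\sum_{j=1}^n c_j\,\chi^j\wedge\omega^{n-j}=C\omega^n .
\end{equation}
Here the $c_j$ are nonnegative integers, not all zero, and integration forces
$CV=\sum_j c_j(H^j\cdot L^{n-j})$, where $V=(L^n)$. The case $c_2=\dots=c_n=0$
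is the J-equation of Donaldson and X.~Chen \cite{don,chen:imrn}. More general
cases were studied by Fang--Lai--Ma \cite{flm} and Collins--Sz\'ekelyhidi
\cite{cs}. Following a conjecture of Lejmi--Sz\'ekelyhidi \cite{ls} and work of
Gao Chen on the J-equation \cite{gaochen}, Datar--Pingali \cite{dp}
characterised solvability by intersection numbers on subvarieties.

Reboulet \cite{reb} showed that solvability is also a stability condition in
Paul's invariant theory of pairs \cite{paul:pairs}. His proof first builds an
isometry between mixed Deligne pairings and Chow lines. It then passes from
pairs to arcs, from arcs to models, and from models to deformations to the
normal cone, by means of the numerical criterion and the slope formul\ae\ of
Dervan--Reboulet \cite{dr}. Our aim is to prove his theorem without these tools.

To state it, suppose that $H$ and $mL$ are very ample. For $0\leq j\leq n$, let
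$R_j$ be the \textit{resultant} of $n+1-j$ sections of $mL$ and $j$ sections of
$H$, the polynomial which vanishes when they have a common zero. Thus $R_0$ is
the Chow form of $(X,mL)$. Set $N+1=h^0(X,mL)$. A matrix $g\in\GL(N+1)$ acts on
$R_j$, and also determines a Fubini--Study potential $\phi_g$. The two are
linked by the Monge--Amp\`ere energy $E_j$ twisted by $\chi^j$.

\bigskip\noindent\textbf{Theorem A.} (Theorem \ref{thm:norm}.)
For fixed $m$, and uniformly in $g$,
$$\log\|g\cdot R_j\|^2=(n+1-j)\,m^{n+1-j}E_j(\phi_g)+O(1).$$

\medskip
The factors in this formula dictate the pair attached to \eqref{eq:main}. With
$M=(n+1)!\,V$, which clears denominators, it is
\begin{equation}\label{eq:pair}
v_m=\bigotimes_{j=1}^n R_j^{\otimes Mc_jm^j/(n+1-j)},\qquad
w_m=R_0^{\otimes MC/(n+1)} .
\end{equation}
This is the pair $(R_{\chi,\underline c}(X,m),R(X,m))$ of \cite{reb}, whose
difference of log-norms is the functional of the equation. The normalising
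exponents are not displayed in \cite{reb}, but they are needed: see Remark
\ref{rem:exponents}.

\bigskip\noindent\textbf{Theorem B.} (Section \ref{sec:proof}.)
The conditions below are equivalent:
\begin{enumerate}
\item \eqref{eq:main} is solvable for one K\"ahler form $\chi\in c_1(H)$;
\item \eqref{eq:main} is solvable for every K\"ahler form $\chi\in c_1(H)$;
\item for some integer $k>0$, the pair $(v_m,w_m)$ is $1/k$-stable for all $m$;
\item for some integer $k>0$ and infinitely many $m$, the pair $(v_m,w_m)$
satisfies the weight inequality \eqref{eq:weights} along all one-parameter
subgroups.
\end{enumerate}

The equivalence of (2) and (3) is the main theorem of \cite{reb}. The criterion
by arcs lies between (3) and (4), so we recover it as well. The proof consists
of three computations.
\begin{enumerate}
\item As a function of one section, a resultant is a product of evaluations at
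points. Taking Gaussian averages, one section at a time, gives Theorem~A.
\item Two derivatives along an approximate geodesic show that a solution makes
the functional of the equation coercive. By Theorem A, this gives stability.
\item Rescaling the sections of $mL$ which vanish on a subvariety defines a
one-parameter subgroup. As $m\to\infty$, the leading term of its weight is the
intersection number of Datar--Pingali.
\end{enumerate}
Beyond textbook material we quote two results, neither of which concerns pairs
or resultants. One is the existence theorem of Datar--Pingali, which is also the
last step in \cite{reb}. The other is X.~Chen's construction of approximate
geodesics, from which we derive the coercivity estimate that \cite{reb} quotes
from \cite{cs}.

Each computation has antecedents. Theorem A is due to Zhang \cite{zhang} and
Paul \cite{paul:chow} for $j=0$, and in general it is what \cite{reb} extracts
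from the Deligne isometry. The idea of averaging the logarithm of a resultant
comes from the theory of heights \cite{philippon,bgs,remond,cm}, and such
averages are applied to pairs in \cite{paul:heights}. We combine it with the
probabilistic Poincar\'e--Lelong formula of Shiffman--Zelditch \cite{sz}. The
second computation joins the convexity argument of \cite{chen:imrn} to a
perturbation as in \cite{ls,cs}; Chen--Ghosh--Wang \cite{cgw} use the same
scheme for equations defined by right-Noetherian polynomials. The third is a
direct version of the normal cone computation of \cite{ls}.

\paragraph{Organisation of the paper.} Section \ref{sec1} collects elementary
facts on energies and Gaussian sections. Theorem A is proved in Section
\ref{sec2}, and Theorem B in Section \ref{sec3}. A closing comment explains how
the same averages give the isometry of \cite{reb}.

\section*{Conventions.}

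Line bundles are written additively, and wedge signs are mostly omitted. We set
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
$dd^c\log|s|^2=[s=0]-\omega$ for a section of a Hermitian line bundle with
curvature form $\omega$.

Replacing $(H,\chi,c_j)$ by $(pH,p\chi,p^{n-j}c_j)$ multiplies \eqref{eq:main}
by $p^n$. As in \cite{reb}, we may therefore take $H$ to be very ample. The
letter $m$ always denotes a positive integer with $mL$ very ample.

Norms on finite-dimensional spaces only matter up to equivalence. We choose them
to be multiplicative on tensor products.

\section{Preliminaries.}\label{sec1}

\subsection{Twisted energies.}

Fix a Hermitian metric on $L$ whose curvature $\omega$ is K\"ahler. Let $\cH$ be
the set of smooth functions $\phi$ with $\omega_\phi:=\omega+dd^c\phi>0$. For a
closed real $(j,j)$-form $\Theta$, put
\begin{equation}\label{eq:energy}
E_\Theta(\phi)=\frac1{n+1-j}\sum_{i=0}^{n-j}
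\int_X\phi\,\omega_\phi^i\,\omega^{n-j-i}\,\Theta,\qquad E_j:=E_{\chi^j}.
\end{equation}
Integration by parts gives the usual first variation
\begin{equation}\label{eq:variation}
\frac d{dt}E_\Theta(\phi_t)=\int_X\dot\phi_t\,\omega_{\phi_t}^{n-j}\,\Theta .
\end{equation}

\begin{lemma}\label{lem:energy}
The energies have the following properties.
\begin{enumerate}
\item $|E_j(\phi)-E_j(\phi')|\leq(H^j\cdot L^{n-j})\sup|\phi-\phi'|$ for
$\phi,\phi'\in\cH$.
\item Replacing $\omega,\chi$ by K\"ahler forms $\omega+dd^cu$, $\chi+dd^cf$,
and $\phi$ by $\phi-u$, changes $E_j(\phi)$ by an amount bounded independently
of $\phi\in\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), integrate \eqref{eq:variation} along a segment. In (2), the change of
$\omega$ adds a constant, by \eqref{eq:variation}. Next,
$(\chi+dd^cf)^j-\chi^j=dd^cf\wedge\Gamma$, where $\Gamma$ is a fixed sum of
products of K\"ahler forms. After integration by parts, the change in the sum in
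\eqref{eq:energy} telescopes to
$\int_Xf\,\Gamma\,(\omega_\phi^{n+1-j}-\omega^{n+1-j})$. Its modulus is at most
$2\sup|f|\int_X\Gamma\,\omega^{n+1-j}$.
\end{proof}

\subsection{Gaussian sections.}

Let $\sigma=(\sigma_0,\dots,\sigma_N)$ be a basis of sections of a very ample
Hermitian line bundle. Write $|\sigma|^2=\sum|\sigma_a|^2$, and let
$\omega_\sigma$ be the Fubini--Study form induced by $\sigma$. The
\textit{Gaussian section} of $\sigma$ is $s=\sum\xi_a\sigma_a$, where the
$\xi_a$ are independent standard complex Gaussians. By unitary invariance,
$|s(x)|/|\sigma(x)|$ has the law of $|\xi_0|$ for every $x\in X$. In particular
\begin{equation}\label{eq:gauss}
\bbe\log|s(x)|^2=\log|\sigma(x)|^2+\kappa,\qquad\kappa:=\bbe\log|\xi_0|^2 .
\end{equation}

\begin{lemma}\label{lem:zeros}
Let $s_1,\dots,s_n$ be independent Gaussian sections of very ample line bundles,
with Fubini--Study forms $\omega_1,\dots,\omega_n$. For $f$ smooth,
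$$\bbe\sum_{s_1(x)=\dots=s_n(x)=0}f(x)=\int_Xf\,\omega_1\cdots\omega_n .$$
\end{lemma}
\begin{proof}
For a closed complex submanifold $Y$ and a smooth test form $\alpha$, the
Poincar\'e--Lelong formula reads
$$\int_{Y\cap\{s=0\}}\alpha=\int_Y\alpha\,\omega_\sigma
+\int_Y\log\frac{|s|^2}{|\sigma|^2}\,dd^c\alpha .$$
By Fubini, the last term has mean $\kappa\int_Ydd^c\alpha=0$. By Bertini, the
successive intersections of the divisors $\{s_i=0\}$ are almost surely
transverse. We can thus integrate out $s_n,\dots,s_1$ in turn.
\end{proof}

\begin{lemma}\label{lem:mahler}
For nonzero homogeneous polynomials $P$ of fixed degree $p$ in a fixed number of
variables, $\bbe\log|P(\xi)|^2=\log\|P\|^2+O(1)$.
\end{lemma}
\begin{proof}
Take $\|P\|$ to be the maximum of $|P|$ on the unit sphere. The upper bound
follows from $|P(\xi)|\leq\|P\|\,|\xi|^p$. After a unitary change of variables,
the maximum is attained at $(1,0,\dots,0)$. Then
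$|P(\xi)|=\|P\|\prod_{a=1}^p|\xi_0-\alpha_a|$, with roots $\alpha_a$ depending
only on the other variables. Jensen's formula on circles centred at $0$ gives
$\bbe\log|\xi_0-\alpha|^2\geq\kappa$ for all $\alpha\in\bbc$, whence the lower
bound.
\end{proof}

\section{The norm of a resultant.}\label{sec2}

\subsection{Mixed resultants.}

Let $L_0,\dots,L_n$ be very ample. The tuples $(s_0,\dots,s_n)$ of sections with
a common zero form an irreducible hypersurface in $\prod_iH^0(X,L_i)$. Its
equation $R$, the resultant, is homogeneous in $s_i$ of degree $\delta_i$, the
intersection number of the $n$ bundles other than $L_i$
\cite[Chapter 3, \S3]{gkz}.

Fix general sections $s_l$ for $l\neq i$. They meet in $\delta_i$ distinct
points. As a polynomial in $s_i$, the resultant has degree $\delta_i$ and
vanishes exactly on the $\delta_i$ distinct hyperplanes defined by these points.
It is therefore a product of their equations. This is Poisson's formula:
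\begin{equation}\label{eq:poisson}
R(s_0,\dots,s_n)=\gamma\prod_{x\,:\,s_l(x)=0\ \forall l\neq i}s_i(x),
\end{equation}
where the fibres of $L_i$ at these points have been trivialised, and
$\gamma\neq0$ does not depend on $s_i$.

Now let $R_j$ be the resultant of $n+1-j$ copies of $mL$ followed by $j$ copies
of $H$. Choose bases $\sigma$ of $H^0(X,mL)$ and $\tau$ of $H^0(X,H)$, and write
sections as row vectors of coordinates. A matrix $g\in\GL(N+1)$ acts on the
first $n+1-j$ arguments:
$$(g\cdot R_j)(\xi^0,\dots,\xi^n)
=R_j(\xi^0g,\dots,\xi^{n-j}g,\xi^{n-j+1},\dots,\xi^n).$$
In other words, $g\cdot R_j$ is the same resultant written in the bases
$g\sigma$ and $\tau$, where $(g\sigma)_a=\sum_bg_{ab}\sigma_b$. We set
$$\phi_g=m^{-1}\log|g\sigma|^2\in\cH,\qquad\text{so that}\quad
\omega_{g\sigma}=m\,\omega_{\phi_g}.$$

\subsection{Averaging.}

\begin{theorem}\label{thm:norm}
For fixed $m$, and uniformly in $g\in\GL(N+1)$,
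\begin{align*}
\log\|g\cdot R_j\|^2&=(n+1-j)\,m^{n+1-j}E_j(\phi_g)+O(1),\\
\log\|g\|^2&=m\sup\phi_g+O(1).
\end{align*}
\end{theorem}
\begin{proof}
The second formula holds because $g\mapsto\sup_X|g\sigma|$ is a norm on the
space of matrices.

For the first, Lemma \ref{lem:energy}(2) lets us assume that $\chi=\omega_\tau$
and $|\sigma|=1$, so that $m\omega=\omega_\sigma$. For $0\leq i\leq n+1-j$, put
$$A_i=\bbe\log|R_j(s_0,\dots,s_n)|^2 ,$$
where the $s_l$ are independent Gaussian sections, of the basis $g\sigma$ for
$l<i$, of $\sigma$ for $i\leq l\leq n-j$, and of $\tau$ for $l>n-j$. By Lemma
\ref{lem:mahler} these means are finite, and
$A_{n+1-j}=\log\|g\cdot R_j\|^2+O(1)$. Also, $A_0$ does not depend on $g$.

From $A_i$ to $A_{i+1}$, only the law of $s_i$ changes. Fix the other sections.
By \eqref{eq:poisson} and \eqref{eq:gauss}, the mean over $s_i$ changes by the
sum of $m\phi_g$ over their common zeros. Lemma \ref{lem:zeros} then gives
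$$A_{i+1}-A_i=\int_Xm\phi_g\,(m\omega_{\phi_g})^i(m\omega)^{n-j-i}\chi^j .$$
Sum over $0\leq i\leq n-j$ and compare with \eqref{eq:energy}.
\end{proof}

\section{Application to inverse Hessian equations.}\label{sec3}

\subsection{The equation and its functional.}

On $\cH$ we consider
$$\Jc=\sum_{j=1}^nc_jE_j-CE_0,\qquad J(\phi)=V\sup\phi-E_0(\phi)\geq0 .$$
Neither changes when a constant is added to $\phi$. For an irreducible
subvariety $Z\subset X$ of codimension $q\geq1$, we write
$$b_j(Z)=\binom{n-j}{q}\,(H^j\cdot L^{n-q-j}\cdot Z),$$
read as zero if $j>n-q$. Note that $b_0(Z)>0$. Here are the two results we
quote.

\begin{theorem}[{Datar--Pingali \cite[Theorem 1.1]{dp}}]\label{thm:dp}
If $Cb_0(Z)>\sum_{j\geq1}c_jb_j(Z)$ for every irreducible subvariety
$Z\subsetneq X$, then \eqref{eq:main} is solvable for every K\"ahler form
$\chi\in c_1(H)$.
\end{theorem}

\begin{theorem}[{X.~Chen \cite[Lemma 7]{chen:space}}]\label{thm:chen}
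Given $\phi\in\cH$ and a sufficiently small $\eta>0$, there is a smooth path
$(\phi_t)_{0\leq t\leq1}$ in $\cH$ from $0$ to $\phi$ such that
\begin{equation}\label{eq:geodesic}
\ddot\phi_t\,\omega_{\phi_t}^n-n\beta_t\,\omega_{\phi_t}^{n-1}=\eta\,\omega^n,
\qquad\beta_t:=\tfrac{\sqrt{-1}}{2\pi}\,
\partial\dot\phi_t\wedge\bar\partial\dot\phi_t .
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:coercive}
If the reference form $\omega$ solves \eqref{eq:main}, then
$\Jc-\varepsilon J$ is bounded below on $\cH$ for some $\varepsilon>0$.
\end{proposition}
\begin{proof}
Choose $l$ with $c_l>0$ and $a>0$ with $\chi\geq a\omega$. Put $\delta=c_la^l$
and
$$K:=\Jc-\delta(E_{\omega^l}-E_0)
=\sum_{j\neq l}c_jE_{\chi^j}+c_lE_{\chi^l-a^l\omega^l}-(C-\delta)E_0 .$$
We first show that $K\geq0$. By \eqref{eq:variation} and \eqref{eq:main}, both
$K$ and its differential vanish at $0$. Join $0$ to $\phi\in\cH$ by a path as in
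Theorem \ref{thm:chen}. The form $\beta_t$ is semipositive with $\beta_t^2=0$,
and \eqref{eq:geodesic} gives $\ddot\phi_t>\tr_{\omega_{\phi_t}}\beta_t\geq0$.
Hence $\omega_{\phi_t}-\beta_t/\ddot\phi_t\geq0$. Differentiating
\eqref{eq:variation} and integrating by parts, we find, with $p=n-j$,
$$\frac{d^2}{dt^2}E_\Theta(\phi_t)
=\int_X\bigl(\ddot\phi_t\,\omega_{\phi_t}^p
-p\,\beta_t\,\omega_{\phi_t}^{p-1}\bigr)\Theta
=\int_X\ddot\phi_t\bigl(\omega_{\phi_t}-\beta_t/\ddot\phi_t\bigr)^p\,\Theta .$$
This is nonnegative for $\Theta=\chi^j$ and for
$\Theta=\chi^l-a^l\omega^l=(\chi-a\omega)\sum_i\chi^i(a\omega)^{l-1-i}$. For
$\Theta=1$ it equals $\eta V$. Thus $\frac{d^2}{dt^2}K(\phi_t)\geq-C\eta V$, and
$K(\phi)\geq-C\eta V/2$. Letting $\eta\to0$ gives $K\geq0$.

It remains to compare $E_{\omega^l}-E_0$ with $J$. The numbers
$x_i=\int_X\phi\,\omega_\phi^i\,\omega^{n-i}$ are nonincreasing in $i$, since
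$x_i-x_{i+1}=\int_Xd\phi\wedge d^c\phi\wedge\omega_\phi^i\,\omega^{n-1-i}$. The
energy $E_{\omega^l}(\phi)$ is the mean of $x_0,\dots,x_{n-l}$, so it is at
least the mean of $x_0,\dots,x_{n-1}$. As $E_0(\phi)$ is the mean of
$x_0,\dots,x_n$, we get
$$n(n+1)\bigl(E_{\omega^l}(\phi)-E_0(\phi)\bigr)\geq\sum_{i<n}(x_i-x_n)
\geq x_0-x_n\geq x_0-E_0(\phi).$$
Finally $x_0\geq V\sup\phi-O(1)$, by Green's formula and
$\tr_\omega dd^c\phi>-n$. So $\varepsilon=\delta/(n(n+1))$ works.
\end{proof}

\subsection{Stable pairs.}\label{sec:pairs}

Let $G=\SL(N+1)$, and let $x\in W_1$ and $y\in W_2$ be nonzero vectors in
finite-dimensional representations of $G$. Following Paul \cite{paul:pairs}, the
pair $(x,y)$ is \textit{semistable} if the closure of $G\cdot[x,y]$ in
$\bbp(W_1\oplus W_2)$ misses $\bbp(0\oplus W_2)$. By compactness, this holds
exactly when $\log\|g\cdot x\|-\log\|g\cdot y\|$ is bounded below on $G$.

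For an \textit{arc} $\rho\in G(\bbc((z)))$, for instance a one-parameter
subgroup, let $\mu(\rho,x)$ be minus the least order in $z$ of a coordinate of
$\rho\cdot x$. This weight is additive under tensor products. Semistability
implies $\mu(\rho,x)\geq\mu(\rho,y)$. Indeed, the orbit closure is Zariski
closed, so it contains the specialisation of $\rho\cdot[x,y]$ at $z=0$, and this
point lies in $\bbp(0\oplus W_2)$ if $\mu(\rho,x)<\mu(\rho,y)$.

Let $I$ be the identity matrix, with $G$ acting on matrices by left
multiplication. The \textit{degree} of a representation is the least positive
integer $d$ such that its weights lie in $d$ times the convex hull of the
weights of $\bbc^{N+1}$.

\begin{definition}
Let $v$ lie in a representation of degree $d$. The pair $(v,w)$ is
\textit{$1/k$-stable} if
$(v^{\otimes(k+2)},\,I^{\otimes d}\otimes w^{\otimes(k+1)})$ is semistable.
\end{definition}

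By the above, this is equivalent to the inequality
\begin{equation}\label{eq:stable}
\log\|g\cdot v\|-\log\|g\cdot w\|\geq
\frac{d\log\|g\|-\log\|g\cdot v\|}{k+1}-O(1)\qquad(g\in G),
\end{equation}
which expresses $1/k$-stability in \cite[Theorem 3.6(3)]{reb}; our ordering and
exponents are chosen to match it. It implies, for every arc $\rho$,
\begin{equation}\label{eq:weights}
\mu(\rho,v)-\mu(\rho,w)\geq\frac{d\,\mu(\rho,I)-\mu(\rho,v)}{k+1}.
\end{equation}
A change of the basis $\sigma$ conjugates the action on resultants, and so
affects none of these conditions.

\subsection{Subvarieties and slopes.}\label{sec:slopes}

Let $Z\subset X$ be irreducible of codimension $q\geq1$, with ideal sheaf
$\cI_Z$. Fix $r>0$ such that $\cI_Z(pL)$ is globally generated for all
$p\geq r$. For $m>r$, choose $\sigma$ so that its first $\ell$ members form a
basis of $H^0(X,\cI_Z(mL))$. For $t\geq0$, let
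$$g_t=\diag(\underbrace{e^{t/2},\dots,e^{t/2}}_{\ell},1,\dots,1).$$

\begin{proposition}\label{prop:slope}
The limit below exists for each $m>r$ and, as $m\to\infty$,
$$\lim_{t\to\infty}\frac{m\,E_j(\phi_{g_t})}t
=(H^j\cdot L^{n-j})-\frac{b_j(Z)}{(q+1)\,m^q}+O(m^{-q-1}).$$
\end{proposition}
\begin{proof}
Let $(f_\alpha)$ be a basis of $H^0(X,\cI_Z(rL))$, and put
$\psi=\log\sum|f_\alpha|^2$, so that $dd^c\psi\geq-r\omega$. The $f_\alpha$ and
$\sigma_0,\dots,\sigma_{\ell-1}$ generate the same ideal. Hence, uniformly on
$X$ and in $t\geq0$,
$$m\phi_{g_t}=\max(\psi+t,0)+O(1).$$
Take a smooth convex function $\theta$ with $\theta(x)=\max(x,0)$ for
$|x|\geq1$, and set $u_t=\theta(\psi+t)/m$. This function vanishes near $Z$, and
it lies in $\cH$ because $0\leq\theta'\leq1$ and $m>r$. By Lemma
\ref{lem:energy}(1), $E_j(\phi_{g_t})=E_j(u_t)+O(1)$.

Consider the integrals in \eqref{eq:energy} for $u_t$. The set
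$\{\psi+t\leq1\}$ contributes $O(1)$, since $0\leq mu_t\leq1$ there and the
measures have fixed total mass. On its complement, $mu_t=\psi+t$ and
$\omega_{u_t}=T:=\omega+dd^c\psi/m$. In particular the positive measures
$T^i\omega^{n-j-i}\chi^j$ have finite mass on $X\setminus Z$, and dominated
convergence gives
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{m\,E_j(u_t)}t
=\frac1{n+1-j}\sum_{i=0}^{n-j}\int_{X\setminus Z}T^i\,\omega^{n-j-i}\chi^j .
\end{equation}

Let $D$ be the exceptional divisor of the blow-up of $\cI_Z$. On the blow-up,
the $f_\alpha$ generate $rL-D$, and $r\omega+dd^c\psi$ is the pullback of the
Fubini--Study form by the morphism they define. The $i$-th integral in
\eqref{eq:limit} is therefore the intersection number
$\bigl((L-D/m)^i\cdot L^{n-j-i}\cdot H^j\bigr)$.

We expand it in powers of $1/m$. For $0<p<q$, the projection formula gives
$\bigl((-D)^p\cdot L^{n-j-p}\cdot H^j\bigr)=0$, as $n-p>\dim Z$. For $p=q$ this
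number is $-(H^j\cdot L^{n-q-j}\cdot Z)$, because over the smooth locus of $Z$
the divisor $D$ is a $\bbp^{q-1}$-bundle, and $-D$ restricts to $\cO(1)$ on its
fibres. So the $i$-th integral equals
$$(H^j\cdot L^{n-j})-\binom iq(H^j\cdot L^{n-q-j}\cdot Z)\,m^{-q}
+O(m^{-q-1}).$$
We conclude with the identity
$\frac1{n+1-j}\sum_{i=0}^{n-j}\binom iq=\frac1{q+1}\binom{n-j}q$.
\end{proof}

\subsection{The pair attached to the equation.}

The resultant $R_j$ has total degree $(n+1-j)\,m^{n-j}(H^j\cdot L^{n-j})$ in the
sections of $mL$. Hence the vector $v_m$ of \eqref{eq:pair} lies in a tensor
product of trivial representations and of symmetric powers of $\bbc^{N+1}$, with
total degree
$$d=Mm^nCV.$$
This is also the degree of that representation, since $d$ times any weight of
$\bbc^{N+1}$ occurs in it. Theorem \ref{thm:norm} now reads
\begin{align*}
\log\|g\cdot v_m\|^2&=Mm^{n+1}\textstyle\sum_jc_jE_j(\phi_g)+O(1),\\
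\log\|g\cdot w_m\|^2&=Mm^{n+1}\,CE_0(\phi_g)+O(1),\\
d\log\|g\|^2&=Mm^{n+1}\,CV\sup\phi_g+O(1).
\end{align*}
Combining the three lines, we obtain for fixed $k$ and $m$
\begin{equation}\label{eq:dictionary}
2\log\frac{\|g\cdot v_m\|^{k+2}}{\|g\|^d\,\|g\cdot w_m\|^{k+1}}
=Mm^{n+1}\bigl((k+2)\Jc-CJ\bigr)(\phi_g)+O(1).
\end{equation}
The pair is $1/k$-stable exactly when the left-hand side is bounded below on
$G$.

\begin{remark}\label{rem:exponents}
A common factor in the exponents of \eqref{eq:pair} has no effect on stability,
but their ratios matter. Theorem B would fail for the unweighted pair
$(\bigotimes_jR_j^{\otimes c_j},R_0)$. Take $X=\bbp^1$, $L=H=\cO(1)$ and
$c_1=1$, so that $\omega=\chi$ is a solution. In the monomial basis, $R_1$ is
linear in $\xi^0$, while Sylvester's resultant $R_0$ contains the monomial
$(\xi^0_0\,\xi^1_m)^m$. For $\rho=\diag(z^{-m},z,\dots,z)$ we get
$\mu(\rho,R_1)\leq m$ and $\mu(\rho,R_0)\geq m^2-m$. So $(R_1,R_0)$ is not even
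semistable when $m\geq3$.
\end{remark}

\subsection{Proof of Theorem B.}\label{sec:proof}

The implication (2)$\Rightarrow$(1) is trivial, and (3)$\Rightarrow$(4) was seen
in Section \ref{sec:pairs}.

\medskip\noindent(1)$\Rightarrow$(3). Take the solution as the reference form
$\omega$. Let $\varepsilon$ be given by Proposition \ref{prop:coercive}, and
choose $k$ with $(k+2)\varepsilon\geq C$. Since $J\geq0$, the functional
$(k+2)\Jc-CJ$ is bounded below on $\cH$. By \eqref{eq:dictionary}, the pair
$(v_m,w_m)$ is $1/k$-stable for every $m$.

\medskip\noindent(4)$\Rightarrow$(2). Take any reference forms $\omega$ and
$\chi$. Let $Z$, $r$ and $g_t$ be as in Section \ref{sec:slopes}, with $m>r$ one
of the integers given by (4). Consider the one-parameter subgroup of $G$
$$\lambda(z)=z^{\ell}\,
\diag(\underbrace{z^{-N-1},\dots,z^{-N-1}}_{\ell},1,\dots,1).$$
For $x\neq0$ we have
$\log\|\lambda(z)\cdot x\|=\mu(\lambda,x)\log|z|^{-1}+O(1)$ as $z\to0$. So
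\eqref{eq:weights} says that \eqref{eq:dictionary} stays bounded below along
$\lambda(z)$ as $z\to0$. For $z=e^{-t/(2N+2)}$, the matrix $\lambda(z)$ is a
scalar multiple of $g_t$, and their potentials differ by a constant. Therefore
$\bigl((k+2)\Jc-CJ\bigr)(\phi_{g_t})$ is bounded below as $t\to\infty$.

Multiply by $m/t$ and let $t\to\infty$, using Proposition \ref{prop:slope} and
$m\sup\phi_{g_t}=t+O(1)$. The terms $(H^j\cdot L^{n-j})$ cancel by the
definition of $C$, leaving
$$\frac{(k+2)\bigl(Cb_0(Z)-\sum_{j\geq1}c_jb_j(Z)\bigr)-Cb_0(Z)}{(q+1)\,m^q}
+O(m^{-q-1})\geq0 .$$
This holds for arbitrarily large $m$ with the same $k$, so
$$Cb_0(Z)-\sum_{j\geq1}c_jb_j(Z)\geq\frac{Cb_0(Z)}{k+2}>0 .$$
As $Z$ was arbitrary, Theorem \ref{thm:dp} gives (2). \qed

\subsection{A comment on Deligne pairings.}

The isometry \cite[Theorem A]{reb} was not needed above, but it also follows
from \eqref{eq:poisson} and \eqref{eq:gauss}. The Deligne line
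$\langle L_0,\dots,L_n\rangle_X$ is generated by symbols
$\langle s\rangle=\langle s_0,\dots,s_n\rangle$. Replacing $s_i$ by $s_i'$
multiplies the symbol by the product of $s_i'/s_i$ over the common zeros of the
other sections. By \eqref{eq:poisson}, the resultant obeys the same rule.
Changing one entry at a time, we see that $\vartheta=\langle s\rangle/R(s)$ does
not depend on the general tuple $s$. Since $\vartheta$ scales inversely with
$R$, it canonically identifies the Deligne line with the dual of $\bbc R$, which
is the mixed Chow line.

For Fubini--Study metrics with curvatures $\omega_i$, the Deligne metric is
defined by
$$\log\|\langle s\rangle\|^2=\sum_{i=0}^n\int_{\{s_0=\dots=s_{i-1}=0\}}
\log|s_i|^2\,\omega_{i+1}\cdots\omega_n .$$
By \eqref{eq:gauss}, its Gaussian mean is $\kappa\sum_i\delta_i$. Hence
$\log\|\vartheta\|^2=\kappa\sum_i\delta_i-\bbe\log|R|^2$. The metric of
\cite{reb} on $\bbc R$ is given by the mean of $\log|R|^2$ over the product of
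the unit spheres. In polar coordinates, this mean differs from $\bbe\log|R|^2$
by a constant depending only on the $\delta_i$ and the $h^0(X,L_i)$. The
identification is thus an isometry up to such a constant.

\end{document}
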